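# A short proof of the Atminas–Zamaraev characterization of co-bipartite unit disk graphs with no 4-cycle between the parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atminas and Zamaraev characterized the co-bipartite unit disk graphs whose edges between the two cliques form a $C_4$-free graph, both structurally and by forbidden induced subgraphs. They showed that the bipartite complements of these graphs are again unit disk graphs, and they found infinitely many minimal non-unit disk graphs. We give a short, self-contained proof of these results. One orientation argument yields all the obstructions. One induction builds the graphs avoiding them by three elementary steps. Each step is then realized by an explicit formula in a point–line model, in which bipartite complementation is a change of sign.

## 1. Introduction

A graph is a *unit disk graph* (UDG) if its vertices can be mapped to the plane so that two vertices are adjacent exactly when their images are at distance at most 1. Graphs are finite and simple, and the length of a path is its number of edges.

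For a bipartite graph $G=(U,W,E)$, let $G^*$ be obtained by making $U$ and $W$ cliques, and let $\overline G$ be the complement of $G$. The co-bipartite graphs $G^*$ and $\overline G$ are bipartite complements of each other.

Following the notation of [1], let $\mathcal F$ consist of these graphs:

- the cycles $C_{2k}$ with $k\ge4$;
- $S_{3,3,3}$, three paths of length 3 with a common end;
- $F_2$, a hexagon with a pendant vertex at each of three pairwise non-adjacent vertices;
- $F_3$, a hexagon with a pendant path of length 2 at each of two adjacent vertices;
- $F_4$, a hexagon with a pendant vertex at each of three consecutive vertices.

Let $\mathcal X$ be the class of $C_4$-free bipartite graphs with no induced subgraph in $\mathcal F$.

**Chains.** A *theta* is a union of $k\ge2$ internally disjoint paths $a\,p_i\,q_i\,b$, $1\le i\le k$. A *chain* is a graph built as follows. Start with a single edge and call it *active*. Then repeatedly name the ends of the active edge $u$ and $w$, in either order, and perform one of three steps.

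- **Leaf.** Add a new vertex $p$ adjacent only to $u$. The edge $uw$ stays active.
- **Turn** (about $u$). Add a new vertex $p$ adjacent only to $u$. The edge $up$ becomes the active edge.
- **Theta.** Glue on a new theta by identifying $a$ with $u$ and $p_1$ with $w$. The edge $q_kb$ becomes the active edge.

The chain *starts* at its first active edge and *finishes* at its last.

**Linear models.** A *linear model* of $G=(U,W,E)$ assigns a pair $(x_v,y_v)\in\mathbb R^2$ to each vertex so that, for $u\in U$ and $w\in W$,

$$uw\in E\iff M(u,w):=x_ux_w+y_u+y_w\ \ge\ 0 .$$

Geometrically, $U$ is a set of points, $W$ is a set of non-vertical lines, and adjacency means lying on or above.

**Theorem 1.** For a $C_4$-free bipartite graph $G$, the following are equivalent.

- (a) $G^*$ is a UDG.
- (b) $\overline G$ is a UDG.
- (c) $G\in\mathcal X$.
- (d) $G$ is an induced subgraph of a chain.
- (e) $G$ has a linear model.

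In (d) the subgraph inherits its bipartition from the chain. Since (c) does not depend on the bipartition, it follows that none of the conditions does. The graphs $\overline G$ in (b) are exactly the $2K_2$-free co-bipartite UDGs.

**Corollary 2.** The graphs $F^*$ and $\overline F$ for $F\in\mathcal F$, and the graphs $\overline{K_2+C_{2k+1}}$ for $k\ge1$, are minimal non-UDGs.

### Previous work

Atminas and Zamaraev [1, Sections 4–5] proved Corollary 2 and the equivalence of (a), (b) and (c) with a structural condition: being an induced subgraph of a *generalized hexagonal caterpillar*. Section 6 below checks that their condition is the same as (d).

Theirs is the only proof of the characterization that I know. Harms and Zamaraev [6] use the obstruction lemmas of [1] as a tool. Da Fonseca, de Figueiredo and Pereira de Sá [5, Lemma 2] give a short direct proof that $\overline{K_2+C_{2k+1}}$ is not a UDG.

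### What is new

The contribution is the proof, together with the formulations (d) and (e) that make it short. No result of [1] is used. Each of the three parts of the original argument is replaced.

1. **Obstructions.** In [1] there are separate geometric lemmas on edge-asteroid triples for $G^*$ and for $\overline G$, and a further one for $C_8$. Here one invariant covers every case.
2. **Structure.** In [1] the authors classify the intersections of hexagons, then the 2-connected components, and then the attachments to them. Here we cut at one maximal theta and use induction.
3. **Representations.** This is the longest part of [1] (Sections 5.2–5.4 and three appendices). It has separate Euclidean constructions for lobsters, hexagons and three kinds of junction, a perturbation argument for duplicated edges, and a polar transformation with fourth-order estimates. All of this is replaced by the two short proofs in Section 4.

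Several ideas are borrowed. The use of convexity of induced 4-cycles, the use of thetas as building blocks, and the regular polygon in Section 5 come from [1]. The token game in Section 2 is in the spirit of edge-asteroids [3] and invertible pairs [4]. Approximating half-planes by large congruent disks is a standard device; see for example [2, Lemma 27].

## 2. Obstructions: each of (a) and (b) implies (c)

**Lemma 3.** In any representation of a UDG, an induced 4-cycle $(a,b,c,d)$ is mapped to the vertices of a strictly convex quadrilateral, in this cyclic order.

*Proof.* The disk of radius 1 around $c$ contains $b,c,d$ but not $a$, so $a$ is outside the convex hull of the other three points. The same holds for $b$, $c$ and $d$. Hence the four points are the vertices of a strictly convex quadrilateral.

Since $|ad|\le1<|bd|$ and $|bc|\le1<|ac|$, the perpendicular bisector of $ab$ strictly separates the segments $ad$ and $bc$. Likewise $ab$ and $cd$ are disjoint. The diagonals of the quadrilateral meet, so they are $ac$ and $bd$. ∎

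Thus an induced 4-cycle, written as an ordered quadruple, is either clockwise or counterclockwise, and any three of its entries determine which. Consequently:

> **(O)** Induced 4-cycles that differ in only one entry have the same orientation. Reversing the cyclic order reverses the orientation.

Place two distinguishable tokens on edges of a bipartite graph $G$. A *position* is a placement in which the ends of the two edges induce $2K_2$. A *move* passes from one position to another by sliding one token to an edge that shares an end with its present edge.

**Lemma 4.** If $G^*$ or $\overline G$ is a UDG, then no sequence of moves swaps the tokens.

*Proof.* Let the first token be on $uw$ and the second on $u'w'$, with $u,u'\in U$. Then $(u,u',w',w)$ is an induced 4-cycle of $G^*$, and $(u,u',w,w')$ is an induced 4-cycle of $\overline G$. In either quadruple a move changes one entry, whereas swapping the tokens reverses the cyclic order. Apply (O). ∎

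It remains to swap the tokens in each member of $\mathcal F$. Number the hexagon $0,\dots,5$, and write $i\,i'$ or $i\,i'\,i''$ for a pendant path at $i$.

**The cycle $C_{2k}$, $k\ge4$.** Start on opposite edges and advance the tokens alternately in the same direction, $k$ times each. On each side, at least $k-2\ge2$ edges always lie between them.

**The graphs $S_{3,3,3}$, $F_2$ and $F_3$.** Each has three edges $e_1,e_2,e_3$ such that one token can travel between any two of them while the other rests on the third.

- In $S_{3,3,3}$, take the three pendant edges.
- In $F_2$, take $00'$, $22'$, $44'$. Use the path $2'\,2\,3\,4\,4'$ and its rotations.
- In $F_3$, take $0'0''$, $1'1''$, $34$. Use the paths $0''\,0'\,0\,1\,1'\,1''$, $\ 1''\,1'\,1\,2\,3\,4$ and $0''\,0'\,0\,5\,4\,3$.

The swap is $(e_1,e_2)\to(e_3,e_2)\to(e_3,e_1)\to(e_2,e_1)$.

**The graph $F_4$**, with pendant vertices $0',1',2'$. Start with the first token on $00'$ and the second on $22'$.

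1. Move the second token $22'\to23\to34$.
2. Move the first token $00'\to01\to11'$.
3. Move the second token $34\to45$.
4. Move the first token $11'\to12\to22'$.
5. Move the second token $45\to50\to00'$.

A swap in an induced subgraph of $G$ is a swap in $G$. So each of (a) and (b) implies (c).

## 3. Structure: (c) implies (d)

In a graph of $\mathcal X$, every induced cycle is a hexagon. Hence there is no shorter cycle, and every 6-cycle is induced. Every theta is induced too, because any two of its vertices lie on one of its 6-cycles. Call a vertex *thin* if it has degree 2.

**Lemma 5.** Every hexagon in a graph of $\mathcal X$ has two opposite thin vertices.

*Proof.* Otherwise choose, from each of the three opposite pairs, a vertex with a neighbour outside the hexagon. The chosen vertices are consecutive or pairwise non-adjacent, and any two are at distance at most 2. Their three outside neighbours are therefore distinct and pairwise non-adjacent, since no cycle is shorter than 6. For the same reason, each has only one neighbour on the hexagon. This gives an induced $F_4$ or $F_2$. ∎

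**Lemma 6.** Let $\Theta$ be an inclusion-maximal theta in $G\in\mathcal X$. It can be labelled so that

1. all vertices of $I=V(\Theta)\setminus\{a,p_1,q_k,b\}$ are thin, and
2. the edges $ap_1$ and $q_kb$ lie in different components of $G-I$.

*Proof.* If $k=2$, part 1 is Lemma 5. If $k\ge3$, then $a$ and $b$ are not thin. By Lemma 5, for all $i\ne j$ one of the pairs $\{p_i,q_j\}$, $\{p_j,q_i\}$ consists of thin vertices. So at most one $p_i$ and at most one $q_j$ fail to be thin, and if both fail then $i\ne j$. Renumbering gives part 1.

Suppose part 2 fails. Let $Q$ be a shortest path in $G-I$ from $\{a,p_1\}$ to $\{q_k,b\}$, with ends $s$ and $t$. Since $\Theta$ is induced, $s$ and $t$ are non-adjacent. The inner vertices of $Q$ lie outside $\Theta$ and have no neighbours in $I$. By minimality and the absence of triangles, they are joined to $\Theta$ only by the first and last edges of $Q$.

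Hence $Q$ forms an induced cycle with every induced $s$–$t$ path of $\Theta$. All these paths therefore have the same length, namely 6 minus the length of $Q$.

Apply this to the two $s$–$t$ arcs of the hexagon $a\,p_1\,q_1\,b\,q_k\,p_k$. It shows that $s$ and $t$ are opposite and that $Q$ has length 3. If $k=2$ or $(s,t)=(a,b)$, then $\Theta\cup Q$ is a larger theta. Otherwise $k\ge3$ and $(s,t)=(p_1,q_k)$, and $p_1\,a\,p_2\,q_2\,b\,q_k$ is an induced $s$–$t$ path of length 5. Both cases are contradictions. ∎

We need two observations about chains.

> **(R)** Chains can be concatenated and reversed.

Indeed, a chain is a series of three-vertex paths and thetas glued along edges, and each piece has an automorphism exchanging its old and new active edges.

> **(T)** If $v$ is an end of the active edge, then any rooted tree of depth at most 2 can be attached at $v$, with $v$ remaining in the active edge.

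To do so, create each child of $v$ by a turn about $v$, followed by leaf steps for its own children.

For the induction we must prescribe where a chain starts and finishes. We do this by attaching hexagons. An *ear* on an edge is a new path of length 5 joining its ends.

**Proposition 7.** Let $G$ be a connected graph with at least one edge. Let $e_1,\dots,e_m$ ($m\ge0$) be edges of $G$, not necessarily distinct, and let $G^+$ be obtained by adding one ear for each $e_i$. If $G^+\in\mathcal X$, then $m\le2$, and $G$ is a chain that starts at $e_1$ (if $m\ge1$) and finishes at $e_2$ (if $m=2$).

*Proof.* We use induction on $|V(G)|$.

**Case 1: $G$ is a tree.** Keeping only the first three inner vertices of an ear leaves a pendant path of length 3. If $m\ge3$, we obtain in this way an induced tree of $G^+$ with three such paths. The smallest subtree containing their tips branches at a vertex of $G$, so it contains $S_{3,3,3}$. Hence $m\le2$.

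Call a path of $G$ *admissible* if its first edge is $e_1$ (when $m\ge1$) and its last edge is $e_2$ (when $m=2$). Such paths exist because $G$ is a tree. Let $P=v_0\dots v_n$ be a longest one.

If $m\ge1$, prolong $P$ beyond $v_0$ by three vertices of the first ear. If $m=2$, also prolong it beyond $v_n$ by three vertices of the second ear. Call the result $P^+$. Then $G\cup P^+$ is an induced tree in $G^+$. Let $B_i$ be the component of $G-E(P)$ containing $v_i$, rooted at $v_i$.

*For $0<i<n$, the depth of $B_i$ is at most 2.* Suppose it is at least 3. Then $P^+$ has at least three edges on each side of $v_i$. On a prolonged side this is clear. On an unprolonged side it follows from maximality, since that part of $P$ could be replaced by a path in $B_i$. So we have an induced $S_{3,3,3}$, a contradiction.

*The depths of $B_0$ and $B_n$ are at most 1.* At an unprolonged end the depth is 0, by maximality. Suppose that $m\ge1$ and $B_0$ contains a path $v_0\,s\,t$. Then $P^+$ continues after $v_1$ with two more vertices $s',t'$. This is clear if $m=2$. If $m=1$, then $v_1\,v_0\,s\,t$ is admissible, so $n\ge3$. Now the first ear together with $s,t,s',t'$ induces $F_3$, a contradiction. When $m=2$, the argument for $B_n$ is symmetric.

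Now build $G$. Start at $v_0v_1$ and add $B_0$ by leaf steps. For $i=1,\dots,n-1$, attach $B_i$ by (T) and then create $v_{i+1}$ by a turn about $v_i$. Finally add $B_n$ by leaf steps.

**Case 2: $G$ has a cycle.** Then $G$ has a hexagon. Extend it to a maximal theta $\Theta$ of $G^+$, and label $\Theta$ by applying Lemma 6 in $G^+$. We have $\Theta\subseteq G$, because a path of length 3 between vertices of $G$ cannot pass through an ear.

The vertices of $I$ have all their $G^+$-neighbours in $\Theta$. So no $e_i$ meets $I$, and $G-I$ has exactly two components: $G_1$ containing $ap_1$, and $G_2$ containing $q_kb$.

Give $G_1$ the ears on those $e_i$ that it contains, and one more ear $a\,p_k\,q_k\,b\,q_1\,p_1$ on $ap_1$. The result is an induced subgraph of $G^+$, so it lies in $\mathcal X$. By induction and (R), at most one member of the list $e_1,\dots,e_m$ lies in $G_1$. Moreover, $G_1$ is a chain that finishes at $ap_1$ and starts at that member if there is one.

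Symmetrically, at most one member of the list lies in $G_2$, and $G_2$ is a chain that starts at $q_kb$ and finishes at that member if there is one. Thus $m\le2$. Concatenate $G_1$, $\Theta$ and $G_2$, and reverse the result if necessary. ∎

Now let $G\in\mathcal X$. By the case $m=0$, every component of $G$ is a chain or an isolated vertex. Extend each isolated vertex to an edge, and build the components one after another as follows. Having finished one at an edge $uw$, use turns to grow a path $w\,z_1\dots z_r\,u'\,w'$, and start the next component at $u'w'$. Choose $r\in\{1,2\}$ so that the bipartition agrees with that of $G$. The resulting chain contains $G$ as an induced subgraph, which proves (d).

## 4. Representations: (d) implies (e), and (e) implies (a) and (b)

Linear models restrict to induced subgraphs, so the next statement shows that (d) implies (e).

**Proposition 8.** Every chain has a linear model.

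*Proof.* We follow the construction of the chain. Writing $uw$ for the active edge, with $u\in U$ and $w\in W$, we maintain the invariant

$$
\begin{aligned}
&M(u,w)>0,\\
&x_s<x_u\ \text{ and }\ M(s,w)<M(u,w)&&\text{for all } s\in U\setminus\{u\},\\
&x_t<x_w\ \text{ and }\ M(u,t)<M(u,w)&&\text{for all } t\in W\setminus\{w\}.
\end{aligned}\tag{1}
$$

For a single edge, give both ends the pair $(0,1)$. Everything is symmetric in $U$ and $W$, so we may assume that the vertex called $u$ in the next step lies in $U$.

**Normalization.** Give each $s\in U$ and each $t\in W$ the new pairs

$$\bigl(x_s-x_u,\ M(s,w)\bigr)\qquad\text{and}\qquad\bigl(x_t-x_w,\ M(u,t)-M(u,w)\bigr).$$

This preserves $M$, and hence (1), because of the identity

$$M(s,t)=(x_s-x_u)(x_t-x_w)+M(s,w)+M(u,t)-M(u,w).$$

Also, multiplying every $x$ by $c>0$ and every $y$ by $c^2$ multiplies $M$ by $c^2$. So for any $K>0$ of our choice we may assume that

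$$u=(0,K),\qquad w=(0,0),\qquad x_s<0,\ \ y_s<K,\qquad x_t<0,\ \ y_t<0 .$$

Here and below, $s$ and $t$ range over the old vertices of $U\setminus\{u\}$ and $W\setminus\{w\}$ respectively. Take $K=1$ for a leaf step or a turn, and $K=k^2$ for a theta with $k$ paths. Then let $\delta>0$ be sufficiently small.

**Leaf.** Put $p=(-\delta,-K)$. Then $M(u,p)=0$ and $M(s,p)=-\delta x_s+y_s-K<0$. So $p$ is adjacent only to $u$, and (1) still holds for $uw$.

**Turn.** Put $p=(1/\delta,1)$. Then $M(u,p)=K+1$ and $M(s,p)=x_s/\delta+y_s+1<0$. So $p$ is adjacent only to $u$, and (1) holds for $up$.

**Theta.** The vertices $q_i$ lie in $U$, and the vertices $p_j$ and $b$ lie in $W$. Put

$$q_i=\bigl(i\delta,\ -(i-1)^2\bigr),\qquad p_j=\Bigl(\frac{2(j-1)}{\delta},\ 1-j^2\Bigr),\qquad b=\Bigl(\frac{2K}{\delta},\ -2K\Bigr).$$

Note that $p_1=(0,0)=w$, as required.

Each $q_i$ has $x>0$ and $y\le0$, so $M(q_i,t)<0$. Each of $p_2,\dots,p_k,b$ has $x\ge2/\delta$ and $y<0$, so it is adjacent to no $s$ when $\delta$ is small. The remaining values are

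$$
\begin{aligned}
M(q_i,p_j)&=-(i-j)^2, & M(u,p_j)&=K+1-j^2>0,\\
M(q_i,b)&=(i-1)(2K-i+1)\ge0,\qquad & M(u,b)&=-K<0 .
\end{aligned}
$$

These give exactly the edges of the theta.

Finally, $q_k$ and $b$ have the strictly largest first coordinates in $U$ and in $W$. The value $M(q_i,b)$ increases strictly for $1\le i\le k$, and $M(q_k,v)\le0$ for every $v\in W\setminus\{b\}$. So (1) holds for $q_kb$. ∎

**Lemma 9.** If a bipartite graph $G$ has a linear model, then $G^*$ and $\overline G$ are UDGs.

*Proof.* Increase every $y_v$ slightly, so that $M>0$ on edges and $M<0$ on non-edges. Put $h_v=y_v+x_v^2/2$, and map

$$u\mapsto(\varepsilon x_u,\ \varepsilon^2h_u)\quad(u\in U),\qquad w\mapsto(\varepsilon x_w,\ 1-\varepsilon^2h_w)\quad(w\in W).$$

Distances within $U$ and within $W$ are $O(\varepsilon)$. The squared distance between $u$ and $w$ is

$$\varepsilon^2(x_u-x_w)^2+\bigl(1-\varepsilon^2(h_u+h_w)\bigr)^2=1-2\varepsilon^2M(u,w)+O(\varepsilon^4).$$

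So for small $\varepsilon>0$ this map represents $G^*$.

Now negate every $y_v$, and negate $x_u$ for $u\in U$. This replaces $M$ by $-M$, and the same construction then represents $\overline G$. ∎

This completes the proof of Theorem 1.

## 5. Proof of Corollary 2

Let $F\in\mathcal F$. By Theorem 1, neither $F^*$ nor $\overline F$ is a UDG.

No member of $\mathcal F$ is a proper induced subgraph of another. Indeed, the cycles have no vertex of degree 3, and the other four graphs have no cycle longer than 6. Among those four, $F_2$ and $F_4$ have nine vertices, three of them of degree 3, while $S_{3,3,3}$ and $F_3$ have ten vertices, at most two of them of degree 3. Hence $F-v\in\mathcal X$ for every vertex $v$, and Theorem 1 shows that $F^*-v$ and $\overline F-v$ are UDGs.

Next consider $K_2+C_{2k+1}$, with edge $ab$ and cycle vertices $c_i$, $i\in\mathbb Z_{2k+1}$. In the complement, each $(a,c_i,b,c_{i+1})$ is an induced 4-cycle. In any representation, (O) gives it the same orientation as $(a,c_{i+2},b,c_{i+1})$, and hence the opposite orientation to $(a,c_{i+1},b,c_{i+2})$. Orientations cannot alternate around an odd cycle, so the complement is not a UDG.

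Deleting some $c_i$ leaves the complement of two disjoint paths, which is a UDG by Theorem 1. Deleting $a$ or $b$ leaves $\overline{K_1+C_{2k+1}}$. This is represented by the centre and the vertices of a regular $(2k+1)$-gon whose longest chords are slightly longer than 1. Those chords form a $(2k+1)$-cycle, and all other distances are less than 1. ∎

The list in [1] also names $F_1^*$ and $\overline{F_1}$, where $F_1$ is the bipartite complement of $F_4$. These graphs are $\overline{F_4}$ and $F_4^*$, so they are covered.

## 6. Chains and generalized hexagonal caterpillars

This section only translates (d) into the terminology of [1], which is as follows.

- A *hexagonal strip* is a chain built by theta steps alone. We call its successive active edges *rungs*.
- A *hexagonal caterpillar* is a strip with pendant vertices allowed at the ends of rungs, and with trees of depth at most 2 allowed at two *gluing vertices*, one in the first rung and one in the last.
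- A *lobster* is a tree whose vertices all lie within distance 2 of some path. Its gluing vertices are the ends of a shortest such path.
- A *generalized hexagonal caterpillar* is obtained from a sequence of hexagonal caterpillars and lobsters by identifying the second gluing vertex of each with the first gluing vertex of the next.

*Every generalized hexagonal caterpillar is an induced subgraph of a chain.* Start with an extra pendant edge at the first gluing vertex, and build the pieces in order. Create the path of a lobster by turns. Create the first rung of a strip by a turn about its gluing vertex, and the rest of the strip by theta steps. Add the pendant vertices by leaf steps and the trees by (T) along the way.

*Every chain is an induced subgraph of a generalized hexagonal caterpillar.* A chain with only leaf steps is a lobster. Otherwise, ignoring leaf steps, split the construction into maximal runs of theta steps and maximal runs of turns.

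A run of theta steps, with the leaves at its rungs, gives a hexagonal caterpillar. In a run of turns, the vertices turned about form a path. This path begins in the last rung of the preceding strip and ends in the first rung of the next, when these strips exist. Together with the vertices hanging from it that belong to neither caterpillar, it forms a lobster. Adding two pendant paths of length 2 at each end of the path makes those ends the gluing vertices of the lobster.

Hence Theorem 1 also gives the structure theorem of [1]: the members of $\mathcal X$ are exactly the induced subgraphs of generalized hexagonal caterpillars.
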